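\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\bO}{\overline{\Omega}{}}

\newtheoremstyle{colon}{12pt}{12pt}{\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]
  {\par\noindent{\bf #1:}\ }{\unskip\ \rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Fujiki formula without deformations\\[4mm]
for holomorphically symplectic\\[4mm] manifolds}
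\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.85\linewidth}\small
{\bf Abstract}
In 2019, Kurnosov and Verbitsky extended the Fujiki formula
$\int_M\eta^{2n}=\lambda q(\eta,\eta)^n$ to a class of non-K\"ahler
holomorphically symplectic manifolds, deducing it from a local Torelli
theorem. We give a short proof which never varies the complex structure.
It consists of completing a square in the exterior algebra at a point
and applying Stokes' theorem. The proof works for every compact
holomorphically symplectic manifold with $\dim H^2(\calo_M)=1$, so the
other assumptions of Kurnosov and Verbitsky can be omitted.
\end{minipage}
\end{center}

{\small\tableofcontents}

\section{Introduction}

\subsection{Fujiki formula and deformation theory}

Let $(M,\Omega)$ be a compact, simply connected, holomorphically symplectic
K\"ahler manifold of complex dimension $2n$, with $H^{2,0}(M)=\C$.
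By a theorem of Fujiki (\cite{F}), the polynomial $\int_M\eta^{2n}$ on
$H^2(M)$ is a constant times the $n$-th power of a quadratic form,
{\bf the Beauville-Bogomolov-Fujiki (BBF) form}. The usual proof
(\cite{Bea,Bo3,H}) starts from the unobstructedness of deformations
(\cite{Bo1}). The classes of the deformed symplectic forms fill an open
subset of a quadric, so the relation $\eta^{n+1}=0$ holds on the whole
quadric, and this determines the polynomial.

Guan (\cite{Gu1,Gu2}) and Bogomolov (\cite{Bo2}) found compact, simply
connected holomorphically symplectic manifolds which carry no K\"ahler metric,
and it is natural to ask how much of the theory survives without one.
For manifolds satisfying the $\partial\db$-lemma, the local Torelli theorem
was proved in \cite{ACRT}. Kurnosov and Verbitsky obtained the Fujiki formula
with no $\partial\db$-lemma. Their main result, \cite[Theorem 4.3]{KV},
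establishes it for a compact holomorphically symplectic manifold $M$
such that
\begin{description}
\item[(i)] $H^{0,2}(M)=H^{2,0}(M)=\C$;
\item[(ii)] each class in $H^2(M)$ contains a sum of closed forms of pure type;
\item[(iii)] $M$ has no non-zero $\partial$-exact holomorphic 3-forms.
\end{description}

Their proof also goes through deformations. They prove a symplectic
Tian-Todorov lemma, solve the Maurer-Cartan equation, show that the periods
of the nearby manifolds form an open set in a Grassmannian, and describe the
polynomials invariant under the corresponding Hodge rotations. We know of no
other proof in this generality. The recent paper \cite{KR} gives a new proof
that Bogomolov-Guan manifolds have smooth Kuranishi spaces, and quotes
\cite{KV} for the Fujiki formula.

\subsection{Fujiki formula for a fixed complex structure}

We prove the following statement, which contains \cite[Theorem 4.3]{KV}
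(see Remark \ref{_comparison_Remark_}).

\begin{theorem}\label{_intro_Theorem_}
(Theorem \ref{_main_Theorem_})
Suppose that a compact holomorphically symplectic manifold $M$ of complex
dimension $2n$ has one-dimensional Dolbeault group $H^{0,2}(M)$. Then there is
a symmetric bilinear form $q$ on $H^2(M,\C)$, real on $H^2(M,\R)$, with
\[
\int_M\eta^{2n}=\binom{2n}{n}q(\eta,\eta)^n
\quad\text{for all }\eta\in H^2(M,\C).
\]
\end{theorem}

Deformation theory serves to produce closed 2-forms $\sigma$ with
$\sigma^{n+1}=0$, which is a non-linear differential problem. Our observation
is that $\sigma$ does not have to be closed. By completing a square, any 2-form
$\eta$ with $(2,0)$-part $\Omega$ can be written as $\sigma+\rho$, where
$\sigma^{n+1}=0$ and $\rho$ has type $(0,2)$. Then
$\eta^{2n}=\binom{2n}{n}\Omega^n\wedge\rho^n$ at every point. If $\eta$ is
$\db$-closed, so is $\rho$, and the Dolbeault class of $\rho$ is a multiple
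of $[\bO]$. The coefficient is $q(\eta,\eta)$.

Both ingredients have precedents. The pointwise identity is the classical
Schur complement formula for the Pfaffian. The condition $\sigma^{n+1}=0$ is
part of the definition of a C-symplectic form (\cite{BDV,SV}). Its consequence
\eqref{_beta_Equation_} is the pointwise version of the computation by which
Beauville shows that the periods lie on a quadric
(\cite{Bea}, \cite[Section 4]{ACRT}). As far as we recall, this equation also
occurs in Verbitsky's lectures on the local Torelli theorem for C-symplectic
forms, where it is solved jointly with $d\sigma=0$. The device of replacing a
$\db$-closed $(0,2)$-form by a multiple of $\bO$ in order to integrate its
top power was used by Hitchin and Sawon (\cite[Section 3]{HS}), for a form
built from the curvature of a hyperk\"ahler metric. What we add is that
these two facts together give the Fujiki formula.

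The proof occupies Sections \ref{_prelim_Section_} and \ref{_BBF_Section_}
and relies on none of the works cited. In particular, the unobstructedness
theorem of \cite{KV} is neither used nor reproved. In Section
\ref{_BG_Section_} we apply the result to Bogomolov-Guan manifolds.

\section{Preliminaries}\label{_prelim_Section_}

\subsection{Holomorphically symplectic manifolds}

All forms are smooth and complex-valued. We write $H^2(M)$ for the de Rham
cohomology with complex coefficients, and $H^{p,q}(M)$ for the Dolbeault
cohomology.

\begin{definition}
A complex manifold $M$ of dimension $2n$ is {\bf holomorphically symplectic}
if it is given a closed $(2,0)$-form $\Omega$ such that $\Omega^n$ has no zeros.
\end{definition}

Since $\Omega^n$ is a holomorphic trivialization of the canonical bundle,
\begin{equation}\label{_iso_Equation_}
\Lambda^{0,k}(M)\longrightarrow\Lambda^{2n,k}(M),\qquad
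\xi\mapsto\Omega^n\wedge\xi
\end{equation}
is an isomorphism commuting with $\db$.

From now on $M$ is compact. The form $\Omega^n\wedge\bO^n$ is a positive
volume form, and we rescale $\Omega$ so that $\int_M\Omega^n\wedge\bO^n=1$.
For any $(0,2n-1)$-form $\xi$ we have $\Omega^n\wedge\partial\xi=0$ for type
reasons, and Stokes' theorem gives
\begin{equation}\label{_Stokes_Equation_}
\int_M\Omega^n\wedge\db\xi=\int_M d(\Omega^n\wedge\xi)=0.
\end{equation}

\subsection{Hodge decomposition in degree two}

The next claim shows, in particular, that assumption (ii) follows from (i).

\begin{claim}\label{_Hodge_Claim_}
Suppose that $\dim H^{0,2}(M)=1$. Then
\begin{description}
\item[(a)] every $\db$-closed $(0,2)$-form equals $c\bO+\db\mu$ for some
$c\in\C$ and some $(0,1)$-form $\mu$;
\item[(b)] every class in $H^2(M)$ contains a form $a\Omega+\alpha+b\bO$,
where $a,b\in\C$ and $\alpha$ is a closed $(1,1)$-form.
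\end{description}
\end{claim}

\begin{pf}
The form $\bO$ is $\db$-closed. If it were $\db$-exact, so would be $\bO^n$,
which contradicts \eqref{_Stokes_Equation_}. Hence its class spans
$H^{0,2}(M)$, proving (a).

Let $\eta$ be a closed 2-form. Then $\db\eta^{0,2}=0$ and
$\partial\eta^{2,0}=0$. By (a) and its complex conjugate,
$\eta^{0,2}=b\bO+\db\mu$ and $\eta^{2,0}=a\Omega+\partial\nu$, with $\mu$ of
type $(0,1)$ and $\nu$ of type $(1,0)$. The closed form
$\alpha:=\eta-d(\mu+\nu)-a\Omega-b\bO$ has zero $(2,0)$- and $(0,2)$-parts,
proving (b).
\end{pf}

\section{Beauville-Bogomolov-Fujiki form}\label{_BBF_Section_}

\subsection{Proof of the Fujiki formula}

\begin{definition}
(Beauville, \cite{Bea})
{\bf The BBF form} of $(M,\Omega)$ is the symmetric bilinear form $q$ on
$H^2(M)$ determined by
\begin{align*}
q(\eta,\eta)={}&\frac n2\int_M\eta^2\wedge\Omega^{n-1}\wedge\bO^{n-1}\\
&-(n-1)\left(\int_M\eta\wedge\Omega^{n-1}\wedge\bO^{n}\right)
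\left(\int_M\eta\wedge\Omega^{n}\wedge\bO^{n-1}\right).
\end{align*}
\end{definition}

This expression is real when $\eta$ is real. If
$\eta=a\Omega+\alpha+b\bO$ with $\alpha$ a closed $(1,1)$-form, then,
comparing types, the three integrals are equal to
$2ab+\int_M\alpha^2\wedge\Omega^{n-1}\wedge\bO^{n-1}$, $a$ and $b$. Therefore
\begin{equation}\label{_q_Equation_}
q(\eta,\eta)=ab+\frac n2\int_M\alpha^2\wedge\Omega^{n-1}\wedge\bO^{n-1}.
\end{equation}

\begin{theorem}\label{_main_Theorem_}
Suppose that $(M,\Omega)$ is compact and holomorphically symplectic, of complex
dimension $2n$, and $\dim H^{0,2}(M)=1$. Then
\begin{equation}\label{_Fujiki_Equation_}
\int_M\eta^{2n}=\binom{2n}{n}q(\eta,\eta)^n
\quad\text{for all }\eta\in H^2(M).
\end{equation}
\end{theorem}

We use one fact from linear algebra, proved in Subsection
\ref{_square_Subsection_}.

\begin{proposition}\label{_square_Proposition_}
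Let $\alpha$ be a $(1,1)$-form and $\gamma$ a $(0,2)$-form on $M$. Using the
isomorphism \eqref{_iso_Equation_}, define a $(0,2)$-form $\rho$ by
\begin{equation}\label{_rho_Equation_}
\Omega^n\wedge\rho=\Omega^n\wedge\gamma+\frac n2\,\Omega^{n-1}\wedge\alpha^2.
\end{equation}
Then $(\Omega+\alpha+\gamma)^{2n}=\binom{2n}{n}\Omega^n\wedge\rho^n$.
\end{proposition}

\begin{pf}[Proof of Theorem \ref{_main_Theorem_}]
Represent $\eta$ by $a\Omega+\alpha+b\bO$ as in Claim \ref{_Hodge_Claim_} (b).
Both sides of \eqref{_Fujiki_Equation_} are homogeneous polynomials of degree
$2n$ on $H^2(M)$, and $a=\int_M\eta\wedge\Omega^{n-1}\wedge\bO^n$ is a non-zero
linear function of $\eta$. By continuity we may assume $a\neq0$, and by
homogeneity $a=1$.

Define $\rho$ by \eqref{_rho_Equation_} with $\gamma=b\bO$. The forms
$\Omega$, $\bO$ and $\alpha$ are closed and of pure type, hence $\db$-closed.
So the right hand side of \eqref{_rho_Equation_} is $\db$-closed, and
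$\db\rho=0$ by \eqref{_iso_Equation_}. Claim \ref{_Hodge_Claim_} (a) gives
$\rho=c\bO+\db\mu$. It follows that the forms
$\rho\wedge\bO^{n-1}-c\bO^n$ and $\rho^n-c^n\bO^n$ are $\db$-exact,
and by \eqref{_Stokes_Equation_},
\[
\int_M\Omega^n\wedge\rho\wedge\bO^{n-1}=c,\qquad
\int_M\Omega^n\wedge\rho^n=c^n.
\]
By \eqref{_rho_Equation_} and \eqref{_q_Equation_}, the first integral is
$q(\eta,\eta)$. By Proposition \ref{_square_Proposition_}, the second is
$\binom{2n}{n}^{-1}\int_M\eta^{2n}$.
\end{pf}

\subsection{Completing the square}\label{_square_Subsection_}

\begin{pf}[Proof of Proposition \ref{_square_Proposition_}]
We work at a single point of $M$. Choose a basis
$x_1,y_1,\dots,x_n,y_n$ of $(1,0)$-covectors with
$\Omega=\sum_i x_i\wedge y_i$, and write
$\alpha=\sum_i(x_i\wedge v_i+u_i\wedge y_i)$, where $u_i,v_i$ are
$(0,1)$-covectors. Put $\beta:=\sum_i u_i\wedge v_i$. Then
\[
\sigma:=\Omega+\alpha+\beta=\sum_{i=1}^n(x_i+u_i)\wedge(y_i+v_i)
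\]
is a sum of $n$ decomposable 2-forms, so $\sigma^{n+1}=0$. The
$(2n,2)$-part of this equation is
\begin{equation}\label{_beta_Equation_}
(n+1)\,\Omega^n\wedge\beta+\binom{n+1}{2}\Omega^{n-1}\wedge\alpha^2=0.
\end{equation}
Dividing by $n+1$ and comparing with \eqref{_rho_Equation_}, we get
$\rho=\gamma-\beta$, that is, $\Omega+\alpha+\gamma=\sigma+\rho$.
We also have $\rho^{n+1}=0$ for type reasons, so only the middle term of the
binomial expansion survives:
\[
(\sigma+\rho)^{2n}=\binom{2n}{n}\sigma^n\wedge\rho^n.
\]
Finally, $\rho^n$ has type $(0,2n)$, hence
$\alpha\wedge\rho^n=\beta\wedge\rho^n=0$ and
$\sigma^n\wedge\rho^n=\Omega^n\wedge\rho^n$.
\end{pf}

\begin{remark}\label{_comparison_Remark_}
Theorem \ref{_main_Theorem_} gives \cite[Theorem 4.3]{KV} with the constant
$\lambda=\binom{2n}{n}$. Of the assumptions (i)--(iii), it uses only
$H^{0,2}(M)=\C$. We comment on two conventions.

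First, the definition of a holomorphically symplectic form in \cite{KV} does
not mention closedness. It holds in any case under (iii), because
$d\Omega=\partial\Omega$ is a $\partial$-exact holomorphic 3-form.

Second, $H^{0,2}(M)$ in (i) is understood as the Dolbeault group, as the proof
in \cite{KV} requires. That proof applies \cite[Theorem 3.9]{KV}, which assumes
that $H^2(\calo_M)$ is spanned by closed $(0,2)$-forms. These are conjugate to
holomorphic 2-forms, so together with $H^{2,0}(M)=\C$ this already forces
$\dim H^2(\calo_M)=1$.
\end{remark}

\begin{remark}
The assumption $\dim H^{0,2}(M)=1$ cannot be dropped. On a product of two K3
surfaces with intersection forms $q_1$ and $q_2$, one has
$\int(\eta_1+\eta_2)^4=6\,q_1(\eta_1,\eta_1)\,q_2(\eta_2,\eta_2)$,
which is not a constant times a square.
\end{remark}

\section{Bogomolov-Guan manifolds and their BBF form}\label{_BG_Section_}

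To apply Theorem \ref{_main_Theorem_} to the examples which motivated
\cite{KV}, we need a single Hodge number. We compute it from Guan's
construction (\cite{Gu1,Gu2}), as presented in \cite[Section 2]{KR}.

Let $n\geq2$ and $m=n+1$. A {\bf Bogomolov-Guan manifold} $Q$ of dimension $2n$
is obtained as a holomorphically symplectic resolution of singularities of a
quotient $N/\Sigma_m$, where $\Sigma_m$ is the symmetric group and $N$ is a
compact nilmanifold with a left-invariant complex structure. The left-invariant
$(1,0)$-forms on $N$ are spanned by
$\theta_1,\dots,\theta_m,\zeta_1,\dots,\zeta_m$, subject only to the relations
$\sum_i\theta_i=\sum_i\zeta_i=0$. The group $\Sigma_m$ permutes the indices, and
\begin{equation}\label{_structure_Equation_}
d\theta_i=0,\qquad
d\zeta_i=\sum_j\theta_j\wedge\overline\theta_j
-m\,\theta_i\wedge\overline\theta_i .
\end{equation}

We use two standard results. If the differentials of all left-invariant
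$(1,0)$-forms on a compact nilmanifold have type $(1,1)$, then its Dolbeault
cohomology is computed by left-invariant forms (\cite{CF,CFGU}). Also, finite
quotient singularities are rational (\cite{Bu}), so resolving them does not
change the cohomology of the structure sheaf.

\begin{corollary}
(cf.\ \cite[Corollary 5.10]{KV})
A Bogomolov-Guan manifold $Q$ has $\dim H^{0,2}(Q)=1$, and hence satisfies
the Fujiki formula \eqref{_Fujiki_Equation_}.
\end{corollary}

\begin{pf}
Let $V$ be the standard $n$-dimensional representation of $\Sigma_m$.
By \eqref{_structure_Equation_}, the first result applies to $N$, and $\db$
vanishes on all left-invariant $(0,k)$-forms. Therefore
\[
H^{0,2}(N)=\Lambda^2(V\oplus V)=\Lambda^2V\oplus(V\otimes V)\oplus\Lambda^2V.
\]
The representation $V$ is irreducible and preserves a non-degenerate symmetric
form. By Schur's lemma, the invariants of $V\otimes V$ are spanned by one
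symmetric tensor, and $\Lambda^2V$ has no invariants. By the second result,
$H^{0,2}(Q)=H^2(\calo_{N/\Sigma_m})=H^{0,2}(N)^{\Sigma_m}=\C$.
\end{pf}

\end{document}
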